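\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathbb A}}
\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\XX{{\mathbb X}}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\bi{{\mathbf i}}
\def\ba{{\mathbf a}}
\def\bd{{\mathbf d}}
\def\be{{\mathbf e}}
\def\bt{{\mathbf t}}
\def\bx{{\mathbf x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
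\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\od}{od}

\title{Generic variables and positivity of semicanonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak g$ be a symmetric Kac--Moody algebra with connected diagram. We prove that the Chevalley generators act with non-negative coefficients on Lusztig's dual semicanonical basis if and only if $\mathfrak g$ has type $\mathbb A_n$ with $n\leq 4$. This answers a question recorded as open by Goertzen and Williamson. We also prove that the dual semicanonical basis is non-negative on totally non-negative elements if and only if $\mathfrak g$ has type $\mathbb A_n$ with $n\leq 5$ or type $\mathbb D_4$. These are exactly the types in which the canonical basis expands non-negatively in the semicanonical basis. The proofs rest on generic variables of Kronecker quivers and on the canonical decomposition.
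\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The enveloping algebra of the positive part of a symmetric Kac--Moody algebra has two bases constructed by Lusztig from quivers. The \emph{canonical basis} comes from perverse sheaves \cite{Lu91} and has strong positivity properties. Its structure constants for the product and the coproduct are non-negative. In simply-laced type, so are the matrices of the Chevalley generators in highest weight modules \cite[14.4.13 and 22.1.7]{Lu93}. These facts underlie the theory of total positivity in reductive groups \cite{Lu94}. The \emph{semicanonical basis} comes from Euler characteristics of varieties of flags in modules over a preprojective algebra \cite{Lu00}. It has many formal properties in common with the canonical basis, but its definition gives no control on signs. The purpose of this article is to decide, type by type, which positivity properties it has.

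Let $\Gamma$ be a finite connected graph without loops, with vertex set $I$. Let $\mathfrak g$ be the associated Kac--Moody algebra over $\C$, with Chevalley generators $e_i,f_i$, and let $\mathfrak n$ be the subalgebra generated by the $e_i$. We write $\C[N]$ for the graded dual of $U(\mathfrak n)$. If $\Gamma$ is a Dynkin diagram, this is the coordinate ring of the unipotent group $N$ with Lie algebra $\mathfrak n$. We denote by $\cB$ the canonical basis at $q=1$, by $\cS$ the semicanonical basis, and by $\cB^*,\cS^*$ the dual bases of $\C[N]$. We call $\Gamma$ \emph{small} if it has type $\A_n$ with $n\leq4$, \emph{tame} if it has type $\A_5$ or $\D_4$, and \emph{wild} in all other cases.

Geiss, Leclerc and Schr\"oer proved that the Dynkin diagrams with $\cS=\cB$ are the small ones \cite[Theorem 1.2]{GLS05}. In all types, $\cS^*$ and $\cB^*$ both contain the cluster monomials \cite{GLS06,GLS11,KKKO}. The first examples in which the bases differ go back to Kashiwara--Saito and Leclerc \cite{KS,Le}. There, an element of $\cS^*$ is the sum of two elements of $\cB^*$ \cite{GLS05,BKK}, so that no negative sign is visible. In their recent study of positive bases of $\mathfrak{sl}_n$-modules, Goertzen and Williamson state as an open problem whether the Chevalley generators act non-negatively on the dual semicanonical basis \cite{GW}.

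The closest negative result is an example of Derksen, Weyman and Zelevinsky. A general representation of the Kronecker quiver with four arrows has a quiver Grassmannian of Euler characteristic $-4$ \cite[Example 3.6]{DWZ}; see \cite{Fei} for general formulas. This applies directly to graphs with an edge of high multiplicity, but not to simple Lie algebras.

We use the method of Dupont's generic variables \cite{Du}: evaluate a cluster character at a general representation, factor the result along the canonical decomposition, and study the non-rigid factors separately. Geiss, Leclerc and Schr\"oer showed that $\cS^*$ is described by such generic values in every cluster \cite{GLS12}. We choose clusters in which the factor of interest is a generic variable of a Kronecker quiver. The outcome then depends on the number of arrows of this quiver.

When $\Gamma$ is wild, arbitrarily many arrows occur. We deduce in Theorem \ref{thm:wild} that some element of $\cS^*$ is negative at a totally non-negative point. For instance, some dual semicanonical basis vector is negative at a totally positive unitriangular $7\times7$ matrix. When $\Gamma$ is tame, two arrows suffice. We deduce in Theorem \ref{thm:tame} that every element of $\cS^*$ is a product of elements of $\cB^*$. Even so, Proposition \ref{prop:chevalley} exhibits an element of $\cS^*$ whose image under a Chevalley generator has a negative coefficient. For $\mathfrak{sl}_6$ it lies in the module of highest weight $(4,4,2,2,0,0)$.

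Together these results give two classifications, Theorems \ref{thm:weak} and \ref{thm:strong}. Total non-negativity of $\cS^*$, non-negativity of the Euler characteristics which define it, and non-negativity of the expansion of $\cB$ in $\cS$ each hold if and only if $\Gamma$ is small or tame. Non-negativity of the Chevalley action, and of the structure constants of $\cS$ or of $\cS^*$, each hold if and only if $\Gamma$ is small. The negative answer to the question of \cite{GW} does not depend on the theory of cluster algebras (see Example \ref{ex:sl8} and Remark \ref{rem:elementary}).

\section{The semicanonical basis}

Let $\Lambda$ be the preprojective algebra of $\Gamma$, and let $S_i$ be its one-dimensional module at the vertex $i$. All $\Lambda$-modules are finite dimensional and nilpotent. For $\bd\in\N^I$, let $\Lambda_\bd$ be the variety of modules of dimension vector $\bd$. It is equidimensional \cite{Lu91}. By a \emph{component} we mean an irreducible component of some $\Lambda_\bd$. Let $q_\Gamma(\bd)=\sum_i d_i^2-\sum_{i - j}d_id_j$, where the second sum runs over the edges. For $X\in\Lambda_\bd$, Crawley-Boevey's formula \cite{CB} gives
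\begin{equation}\label{eq:CB}
\tfrac12\dim\Ext^1_\Lambda(X,X)=\dim\End_\Lambda(X)-q_\Gamma(\bd).
\end{equation}
This number is also the codimension of the orbit of $X$ in $\Lambda_\bd$.

For a word $\bi\in I^r$ and $\ba\in\N^r$, put $e_{\bi,\ba}=e_{i_1}^{(a_1)}\cdots e_{i_r}^{(a_r)}$, where $e_i^{(a)}=e_i^a/a!$. Let $\Fl_{\bi,\ba}(X)$ be the variety of chains of submodules $0=X_0\subset\cdots\subset X_r=X$ with $X_k/X_{k-1}\simeq S_{i_k}^{a_k}$. There is a unique $\varphi_X\in\C[N]$ such that
$$\varphi_X(e_{\bi,\ba})=\chi(\Fl_{\bi,\ba}(X))$$
for all $\bi,\ba$, and $X\mapsto\varphi_X$ is constructible \cite{Lu91,Lu00}. Reading the flags in the opposite direction leads to the same basis below.

\begin{defi}[\cite{Lu00,GLS05}]
For a component $Z$, let $\rho_Z$ be the value of $\varphi_X$ for general $X\in Z$. The $\rho_Z$ form the \emph{dual semicanonical basis} $\cS^*$ of $\C[N]$. Its dual basis $\cS=\{f_Z\}$ is the \emph{semicanonical basis}.
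\end{defi}

Thus the coefficient of $f_Z$ in $e_{\bi,\ba}$ is $\chi(\Fl_{\bi,\ba}(X))$ for general $X\in Z$. An element $\psi\in\C[N]$ is evaluated at $x_\bi(\bt)=\exp(t_1e_{i_1})\cdots\exp(t_re_{i_r})$ by the finite sum
\begin{equation}\label{eq:eval}
\psi(x_\bi(\bt))=\sum_\ba\psi(e_{\bi,\ba})\,\bt^\ba .
\end{equation}
The $x_\bi(\bt)$ with all $t_k>0$ are the \emph{totally non-negative} elements. In Dynkin type, those for which $\bi$ is a reduced word of the longest element $w_0$ are \emph{totally positive}. They are dense among the totally non-negative elements \cite{Lu94}.

A component is \emph{indecomposable} if its general module is indecomposable. The following is the preprojective counterpart of the multiplicative property of generic variables \cite[Section 3]{Du}, for which it served as a model.

\begin{prop}[\cite{CBS}, {\cite[Theorem 1.1]{GLS05}}]\label{prop:mult}
Let $Z_1,\ldots,Z_k$ be components. Then $Z=\overline{Z_1\oplus\cdots\oplus Z_k}$ is a component if and only if, for all $j\neq l$, the space $\Ext^1_\Lambda(X,X')$ vanishes for some $X\in Z_j$ and $X'\in Z_l$. In this case $\rho_Z=\rho_{Z_1}\cdots\rho_{Z_k}$. Every component has such a decomposition with all $Z_j$ indecomposable.
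\end{prop}

The algebra $U(\mathfrak n)$ acts on $\C[N]$ by $(e_i\psi)(u)=\psi(ue_i)$. For a dominant weight $\lambda=\sum\lambda_i\varpi_i$, the simple module $V(\lambda)$ embeds in $\C[N]$ as a $U(\mathfrak n)$-module. Its image is spanned by the $\rho_Z$ such that $\dim\Hom_\Lambda(S_i,X)\leq\lambda_i$ for all $i$ and general $X\in Z$ \cite{Lu00,BKK}. These elements form the dual semicanonical basis of $V(\lambda)$.

Let $\varepsilon_i(Z)$ be the dimension of $\Hom_\Lambda(X,S_i)$ for general $X\in Z$. Suppose that $\varepsilon_i(Z)=0$ and let $a\geq0$. The general extensions
$$0\to Y\to X\to S_i^a\to0,\qquad Y\in Z\text{ general},$$
give the general modules $X$ of a component $Z(i,a)$. The map $Z\mapsto Z(i,a)$ is a bijection from the components with $\varepsilon_i=0$ to those with $\varepsilon_i=a$ \cite{Lu91,KS,Lu00}. The next lemma is well known.

\begin{lemma}\label{lem:leading}
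If $\varepsilon_i(Z)=0$ and $a\geq1$, the coefficient of $\rho_{Z(i,a-1)}$ in $e_i\rho_{Z(i,a)}$ is $a$.
\end{lemma}

\begin{proof}
A general module of $Z(i,a)$ has exactly one submodule with quotient $S_i^a$, and none with quotient $S_i^{a+1}$. Hence
\begin{equation}\label{eq:emax}
e_i^{(a)}\rho_{Z(i,a)}=\rho_Z,\qquad e_i^{a+1}\rho_{Z(i,a)}=0 .
\end{equation}
Write $e_i\rho_{Z(i,a)}=\sum c_{Z',b}\,\rho_{Z'(i,b)}$, and let $b$ be maximal with some $c_{Z',b}\neq0$. The operator $e_i^{(b)}$ sends this sum to $\sum_{Z'}c_{Z',b}\,\rho_{Z'}\neq0$, so that $b\leq a-1$. Applying $e_i^{(a-1)}$ now gives $a\rho_Z=\sum_{Z'}c_{Z',a-1}\,\rho_{Z'}$.
\end{proof}

\section{The Kronecker case}

\subsection{A generic variable with a negative value}

For a representation $M$ of a quiver, let $\Gr_\be(M)$ be its variety of subrepresentations of dimension vector $\be$, and put
$$F_M(\mathbf y)=\sum_\be\chi(\Gr_\be(M))\,\mathbf y^\be .$$
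For an acyclic quiver, we write $F_\bd$ for the value of $F_M$ at a general representation of dimension vector $\bd$. The generic variable $X_\bd$ of \cite[Section 2]{Du} is a Laurent monomial times $F_\bd$, with Laurent monomials substituted for the $y_i$. Let $K_m$ be the quiver with two vertices and $m$ arrows from $1$ to $2$.

\begin{lemma}\label{lem:curve}
Let $m\geq2$ and let $M(v)$ be a general $m\times m$ matrix of linear forms in $v\in\C^3$. Then $C=\{[v]\in\PP^2\mid\det M(v)=0\}$ is a smooth curve with $\chi(C)=m(3-m)$, and $M(v)$ has rank $m-1$ at every point of $C$.
\end{lemma}

\begin{proof}
The matrices of rank at most $m-2$ have codimension $4$, and the determinantal hypersurface is smooth away from them. A general projective plane of matrices avoids them and, by Bertini's theorem, meets the hypersurface transversally. A smooth plane curve of degree $m$ has genus $(m-1)(m-2)/2$.
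\end{proof}

For $m=4$, this curve is the one used in \cite[Example 3.6]{DWZ}. For large $m$ its contribution outweighs all the other terms.

\begin{prop}\label{prop:kronecker}
For the quiver $K_m$ with $m\geq2$, we have
$$F_{(3,m)}(y_1,y_2)=(1+y_2)^m+\big((1+y_1)^3-1\big)y_2^m-m(m-3)\,y_1y_2^{m-1}.$$
If $m\geq13$, then $F_{(3,m)}(1,m)<0$.
\end{prop}

\begin{proof}
A representation is a matrix $M(v)$ as in Lemma \ref{lem:curve}, whose columns are the images of $v$ under the arrows. A subrepresentation is a pair $U_1\subset\C^3$, $U_2\subset\C^m$ such that $U_2$ contains the image of $M(v)$ for all $v\in U_1$. The pairs with $U_1=0$ give the first term. Those with $U_1\neq0$ and $U_2=\C^m$ give the second.

For the remaining pairs, $\PP(U_1)\subset C$. Since $C$ contains no line, $U_1=\C v$ with $[v]\in C$, and $U_2$ is the image of $M(v)$. This gives the third term. Finally,
$$m^{-m}F_{(3,m)}(1,m)=(1+1/m)^m+7-(m-3)<13-m. \qedhere$$
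\end{proof}

\subsection{Preprojective modules associated to Kronecker representations}\label{ss:star}

In this subsection, $\Gamma$ is a star with centre $0$. Each arm is either \emph{short}, with a single vertex $p$, or \emph{long}, of the form $0-q-r-s$. The types $\D_4,\A_5,\D_6$ and $\A_7$ have this shape. Since $\Gamma$ is bipartite, we may write the preprojective relation at a vertex as the vanishing of the sum of the cycles of length two at that vertex.

Let $B$ be a vector space of dimension $b$. We define a $\Lambda$-module $Y(B)$ by placing $B$ at $0$ and at all vertices $p,s$, and $B\oplus B$ at all vertices $q,r$. The maps leaving $0$ vanish, and the other maps are
\begin{align*}
p\to0&:\ v\mapsto v, & q\to0&:\ (v,v')\mapsto v, & q\to r&:\ (v,v')\mapsto(v',0),\\
s\to r&:\ v\mapsto(v,0), & r\to q&:\ (v,v')\mapsto(v',v'), & r\to s&:\ (v,v')\mapsto-v'.
\end{align*}
Let $R$ be the kernel of the surjection $\bigoplus_{j-0}Y(\C)_j\to Y(\C)_0$, and put $m=\dim R$. Then $m=2$ in types $\D_4,\A_5$ and $m=3$ in types $\D_6,\A_7$. The corresponding kernel for $Y(B)$ is $R\otimes B$.

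Let $A\subset R\otimes B$ be a subspace of dimension $a$. We regard it as a representation of $K_m$ of dimension vector $(a,b)$. Let $X_A$ be the module obtained from $Y(B)$ by replacing the space at $0$ by $B\oplus A$, where $A$ maps to the neighbouring spaces through its inclusion in $R\otimes B$.

\begin{lemma}\label{lem:component}
For $0\leq a\leq mb$, let $Z_{a,b}=Z(0,a)$, where $Z$ is the orbit closure of $Y(B)$. This is a well-defined component, and $\rho_{Z_{a,b}}=\varphi_{X_A}$ for general $A$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of long arms. The value of $q_\Gamma$ at the dimension vector of $Y(\C)$ is $1+\ell$. At a vertex $q$, an endomorphism of $Y(\C)$ preserves the kernels of the two outgoing maps and the image of $r\to q$. These are three distinct lines, so it is scalar at $q$. It follows that $\End_\Lambda(Y(\C))$ is spanned by the identity and the $\ell$ maps $(v,v')\mapsto(v',0)$ at the vertices $r$.

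By \eqref{eq:CB}, the module $Y(\C)$ is rigid. So is $Y(B)\simeq Y(\C)^b$, and hence $Z$ is a component. Clearly $\varepsilon_0(Z)=0$. An extension of $S_0^a$ by $Y(B)$ is given by a linear map $\C^a\to R\otimes B$. A general such map is injective, with general image $A$.
\end{proof}

\begin{notation}
We call $0$ and the vertices $r$ \emph{even}, and the other vertices \emph{odd}. Put
$$\ev(n_0,n)=e_0^{(n_0)}\prod_re_r^{(n)},\qquad \od(n)=\prod_pe_p^{(n)}\prod_qe_q^{(2n)}\prod_se_s^{(n)}.$$
For $0\leq h\leq a$ and $0\leq k\leq b$, put
$$u^{a,b}_{h,k}=\ev(k,k)\,\od(k)\,\ev(b+h-k,b)\,\od(b-k)\,\ev(a-h,b-k).$$
\end{notation}

\begin{lemma}\label{lem:flags}
The variety of flags in $X_A$ associated to the monomial $u^{a,b}_{h,k}$ is the quiver Grassmannian
$$\{(A',L)\mid A'\subset A,\ L\subset B,\ \dim A'=h,\ \dim L=k,\ A'\subset R\otimes L\}.$$
\end{lemma}

\begin{proof}
The vertices occurring in each of the five factors are pairwise non-adjacent. A flag therefore amounts to the chain $X^1\subset\cdots\subset X^5=X_A$ of submodules reached at the end of each factor.

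The submodule $X^1$ lies in the socle. It is given by $k$-dimensional subspaces $L\subset B$ at $0$ and $L_r\oplus0$ at each $r$. At the vertices $p,q,s$, the vectors which map into $X^1$ form the spaces $L$, $L\oplus L_r$, $L_r$. These have the dimensions prescribed for $X^2$, so $X^2$ is determined by $X^1$.

The submodule $X^4$ contains all the odd spaces and agrees with $X^3$ at the even vertices. Hence $X^3$ is $B\oplus A'$ at $0$ and $B\oplus L'_r$ at $r$, with $\dim A'=h$ and $\dim L'_r=k$. The only remaining condition is that these spaces map into $X^2$. At $r$, it says that $L'_r=L_r=L$. At $0$, it then says that $A'\subset R\otimes L$.
\end{proof}

\begin{example}\label{ex:sl8}
Let $\Gamma$ be of type $\A_7$, so that $m=3$. Take $a=b=4$, $h=1$, $k=2$, and $A$ general. The tensors of rank one have codimension $6$ in $R\otimes B$, so $A$ contains none. The variety of Lemma \ref{lem:flags} thus consists of the $[v]\in\PP(A)$ of rank two. Such a $v$ is annihilated by a unique $[\xi]\in\PP(R^*)$.

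Contraction with $\xi$ is a map $A\to B$, given by a general $4\times4$ matrix of linear forms in $\xi$. By Lemma \ref{lem:curve}, the map $[v]\mapsto[\xi]$ identifies our variety with a smooth plane quartic. Hence, in the usual numbering for $\mathfrak{sl}_8$, the coefficient of $f_{Z_{4,4}}$ in
$$e_2^{(2)}e_4^{(2)}e_6^{(2)}\cdot e_1^{(2)}e_3^{(4)}e_5^{(4)}e_7^{(2)}\cdot e_2^{(4)}e_4^{(3)}e_6^{(4)}\cdot e_1^{(2)}e_3^{(4)}e_5^{(4)}e_7^{(2)}\cdot e_2^{(2)}e_4^{(3)}e_6^{(2)}$$
is $-4$.
\end{example}

\section{From generic variables to the dual semicanonical basis}

Let $\bi$ be a reduced word of length $r$, containing every vertex, for an element $w$ of the Weyl group. We recall the following from \cite{BIRS,GLS11}. There is a Frobenius category $\mathcal C_w$ of $\Lambda$-modules, whose stable category is $2$-Calabi--Yau, with a cluster-tilting module $V_\bi$. For $w=w_0$, it is the category of all $\Lambda$-modules. A module $T=T_1\oplus\cdots\oplus T_r$ obtained from $V_\bi$ by mutations is called \emph{reachable}. The families $\bx=(x_1,\ldots,x_r)$, with $x_k=\varphi_{T_k}$, are the clusters of a cluster algebra contained in $\C[N]$. The projective-injective summands give the frozen variables. Every monomial in $\bx$ belongs to $\cS^*$.

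For $X\in\mathcal C_w$, the space $\Ext^1_\Lambda(T,X)$ is a module over $E_T=\underline{\End}_{\mathcal C_w}(T)^{\rm op}$. The quiver $Q_T$ of $E_T$ is the mutable part of the exchange quiver, and has no loops or $2$-cycles. We orient the exchange quiver so that $E_T$-modules are representations of $Q_T$. For a mutable vertex $k$ we put
$$\hat y_k=\prod_{k\to j}x_j\Big/\prod_{j\to k}x_j,$$
frozen vertices included. An irreducible component of a variety of $E_T$-modules is \emph{strongly reduced} if the orbit of its general module $U$ has codimension $\dim\Hom_{E_T}(\tau^{-1}U,U)$ in it.

\begin{theorem}[Geiss--Leclerc--Schr\"oer {\cite[Section 1]{GLS12}}]\label{thm:GLS}
Let $T$ be reachable.
\begin{enumerate}
\item For $X\in\mathcal C_w$ and $U=\Ext^1_\Lambda(T,X)$, we have $\varphi_X=\bx^{\mathbf g}F_U(\hat{\mathbf y})$ for some $\mathbf g\in\Z^r$. If $X$ has no direct summand in common with $T$, then for every mutable $k$,
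$$g_k=\dim\Ext^1_{E_T}(S_k,U)-\dim\Hom_{E_T}(S_k,U).$$
\item Let $U$ be a general module of a strongly reduced component. There is a component $Z$, with general module in $\mathcal C_w$, such that $\rho_Z$ is a Laurent monomial times $F_U(\hat{\mathbf y})$ once the frozen variables are set equal to $1$.
\item There is a reachable cluster whose variables, evaluated at $x_\bi(\bt)$, are algebraically independent monomials in $t_1,\ldots,t_r$.
\end{enumerate}
\end{theorem}

In (1), $S_k$ denotes the simple $E_T$-module. Part (3) is the Chamber Ansatz, which in Dynkin type goes back to Berenstein, Fomin and Zelevinsky (see \cite{BZ}).

\begin{corol}\label{cor:positive}
For every reachable cluster $\bx$, every $r$-tuple of positive real numbers is the value of $\bx$ at some $x_\bi(\bt)$ with all $t_k>0$.
\end{corol}

\begin{proof}
For the cluster in Theorem \ref{thm:GLS}(3), the matrix of exponents is invertible over $\mathbb R$, and it suffices to take logarithms. Each mutation induces a bijection of $\mathbb R_{>0}^r$.
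\end{proof}

\begin{prop}\label{prop:transfer}
Suppose that $Q_T$ has $m\geq13$ arrows between two vertices, for some reachable $T$. Then there is a component $Z$, with general module in $\mathcal C_w$, such that $\rho_Z(x_\bi(\bt))<0$ for some $\bt\in\mathbb R_{>0}^r$ at which the cluster $\bx$ is positive.
\end{prop}

\begin{proof}
Say that the arrows go from $1$ to $2$. The $E_T$-modules supported on these two vertices are exactly the representations of $K_m$. Those of dimension vector $(3,m)$ thus form an affine space. We check that it is strongly reduced.

Let $U$ be such a module, with minimal injective copresentation $0\to U\to J_0\to J_1$ over $E_T$. By the definition of $\tau^{-1}$, the space $\Hom_{E_T}(\tau^{-1}U,U)$ is dual to the cokernel of
$$\Hom_{E_T}(U,J_0)\to\Hom_{E_T}(U,J_1).$$
This map is unchanged if we replace $J_0$ and $J_1$ by their largest submodules supported on $\{1,2\}$. These submodules form an injective copresentation of $U$ over $\C K_m$. It is minimal, because for $k=1,2$ the spaces $\Hom(S_k,U)$ and $\Ext^1(S_k,U)$ are the same over both algebras. Since $\C K_m$ is hereditary, the cokernel is $\Ext^1_{\C K_m}(U,U)$. Its dimension is the codimension of the orbit of $U$, as required.

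Let $Z$ be given by Theorem \ref{thm:GLS}(2). Set $x_k=1$ for $k\neq1,2$. Then $\rho_Z$ becomes a Laurent monomial times $F_{(3,m)}(x_2^m,x_1^{-m})$. By Proposition \ref{prop:kronecker}, it is negative at $x_1=m^{-1/m}$, $x_2=1$. Corollary \ref{cor:positive} provides $\bt$.
\end{proof}

\section{The wild case}

We first recall the quiver $Q_{V_\bi}$, up to reversal of all arrows \cite{BFZ,GLS11}. Let $j_1,\ldots,j_r$ be the letters of $\bi$, read from right to left. Let $k^+$ be the next position after $k$ which carries the letter $j_k$. The mutable vertices are the positions $k$ for which $k^+$ exists. The arrows between them are of two kinds. There is one arrow $k^+\to k$, and for $k<l<k^+<l^+$ there is one arrow $k\to l$ for each edge of $\Gamma$ joining $j_k$ and $j_l$.

\begin{lemma}\label{lem:unbounded}
If $\Gamma$ is wild, there is a reduced word $\bi$ such that the multiplicities of arrows in the quivers $Q_T$, for $T$ reachable, are unbounded.
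\end{lemma}

\begin{proof}
Number the vertices $1,\ldots,n$, and let $Q$ be the quiver obtained by orienting each edge towards its larger end. If $\Gamma$ is a Dynkin diagram, choose the numbering so that all sources of $Q$ come first and all other vertices are sinks. We also require that the branch vertex is a sink in types $\D$ and $\mathbb E$, and that the second and fourth vertices along the chain are sinks in type $\A$.

Let $(j_1,\ldots,j_{3n})$ be the sequence $(1,\ldots,n)$ repeated three times. If the Weyl group is infinite, this word is reduced \cite{Sp}. If it is finite, its Coxeter number is at least $7$. The word is then the beginning of the usual bipartite reduced word of $w_0$, and so it is again reduced.

Let $Q^+$ be the full subquiver of $Q_{V_\bi}$ on the positions $1,\ldots,n$ and the positions $n+k$, for $k$ a sink of $Q$. By the description above, $Q^+$ is $Q$ with a new leaf attached to each sink. It is connected and acyclic, with at least three vertices. Its underlying graph properly contains an extended Dynkin diagram. This is clear if $\Gamma$ is not a Dynkin diagram. In types $\D$ and $\mathbb E$ it properly contains $\tilde\D_4$, and in type $\A_n$ with $n\geq6$ it properly contains $\tilde\D_6$.

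Buan and Reiten proved that a connected acyclic quiver with at least three vertices has a finite mutation class only if it is Dynkin or extended Dynkin \cite{BR}. So the mutation class of $Q^+$ is infinite, and its multiplicities are unbounded. Finally, mutation at vertices of $Q^+$ commutes with restriction to $Q^+$.
\end{proof}

\begin{theorem}\label{thm:wild}
If $\Gamma$ is wild, some element of $\cS^*$ is negative at a totally non-negative element. If $\Gamma$ is moreover a Dynkin diagram, it is negative at a totally positive element.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:unbounded} and Proposition \ref{prop:transfer}. The second follows by continuity.
\end{proof}

\section{The tame case}

In this section $\Gamma$ has type $\A_5$ or $\D_4$, and $w=w_0$. The cluster algebra is then $\C[N]$.

\subsection{Dual canonical basis vectors associated to double arrows}

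Fix a cluster $\bx$. For Laurent monomials $\mu,\mu'$ in $\bx$, write $\mu\leq\mu'$ if $\mu'/\mu$ is a product of non-negative powers of the $\hat y_k$. This is a partial order because the exchange matrix has full rank \cite{BFZ}. We use the following results at $q=1$.

\begin{theorem}[\cite{KKKO,KK}; see also \cite{Qin}]\label{thm:KK}
Every cluster monomial belongs to $\cB^*$. In every cluster, the Laurent expansion of an element of $\cB^*$ has a least and a greatest monomial, both with coefficient $1$. Distinct elements of $\cB^*$ have distinct least monomials and distinct greatest monomials.
\end{theorem}

Suppose that there are exactly two arrows from $1$ to $2$, both vertices being mutable. We call the $x_k$ with $k\neq1,2$ the \emph{other variables}. The exchange relations are
$$x_1x_1'=p_1x_2^2+q_1,\qquad x_2x_2'=p_2x_1^2+q_2,$$
where $p_1,p_2,q_1,q_2$ are monomials in the other variables. Thus $\hat y_1=p_1x_2^2/q_1$ and $\hat y_2=q_2/(p_2x_1^2)$. After mutation at $1$, the exchange binomial at $2$ is $p_2'x_1'^2+q_2'$, and the mutation rule gives
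\begin{equation}\label{eq:coeff}
\frac{q_2}{p_2}\cdot\frac{q_2'}{p_2'}=q_1^2 .
\end{equation}

\begin{lemma}\label{lem:double}
Let $M$ be a Laurent monomial in the other variables, and let
\begin{equation}\label{eq:z}
z=M\,\frac{q_1p_2x_1^2+q_1q_2+p_1q_2x_2^2}{x_1x_2}.
\end{equation}
If $z\in\C[N]$, then $z\in\cB^*$.
\end{lemma}

\begin{proof}
We have $z=\mu(1+\hat y_2+\hat y_1\hat y_2)$ with $\mu=Mq_1p_2x_1/x_2$. Put $\nu=\mu\hat y_1=Mp_1p_2x_1x_2$. Let $\Sigma$ be the set of elements of $\cB^*$ which occur in the expansion of $z$.

Consider the least monomials of the elements of $\Sigma$. By Theorem \ref{thm:KK}, one which is minimal among them occurs in only one element of $\Sigma$, and hence occurs in $z$. So they are all at least $\mu$. In the same way, the greatest monomials are all at most $\mu\hat y_1\hat y_2$. Thus each $\beta\in\Sigma$ is a linear combination of $\mu$, $\mu\hat y_2$, $\mu\hat y_1\hat y_2$ and $\nu$.

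Since $\beta$ remains a Laurent polynomial after mutation at $1$, its coefficient of $x_1^{-1}$ is divisible by $p_1x_2^2+q_1$. So $\mu\hat y_2$ and $\mu\hat y_1\hat y_2$ have the same coefficient in $\beta$. Mutation at $2$ gives the same conclusion for $\mu$ and $\mu\hat y_2$. Hence $\beta\in\C z+\C\nu$.

Exactly one element of $\Sigma$ contains $\mu$, and it equals $z+c\nu$ for some $c$. Any other element of $\Sigma$ equals $\nu$. Suppose that $z\notin\cB^*$. Then $c\neq0$ and $\Sigma=\{z+c\nu,\nu\}$.

By \eqref{eq:coeff}, the element $z$ has the same form in the cluster mutated at $1$:
$$z=M'\,\frac{q_1p_2'x_1'^2+q_1q_2'+p_1q_2'x_2^2}{x_1'x_2},\qquad M'=\frac{Mq_2}{q_1p_2'} .$$
The form \eqref{eq:z} is symmetric in the two vertices, so the argument above applies in this cluster too. It shows that $\Sigma$ contains $M'p_1p_2'x_1'x_2$. This element has two terms in the cluster $\bx$, whereas $z+c\nu$ has four and $\nu$ has one. This is a contradiction.
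\end{proof}

\subsection{Indecomposable components}

The algebra $\Lambda$ has tame representation type (see \cite[Section 3]{GLS05}). Its stable module category is the generalized cluster category of the stable Auslander algebra of a quiver of type $\Gamma$ \cite{Am}. The latter algebra is derived equivalent to a tubular weighted projective line $\XX$, with weights $(2,3,6)$ for $\A_5$ and $(3,3,3)$ for $\D_4$ \cite{GLS05,GLS07}. We therefore identify the stable category with
$$\mathcal C_\XX=D^b(\coh\XX)/\tau^{-1}[1].$$
We use the following facts from \cite{BKL,LM93,LM96}.
\begin{enumerate}
\item[a.] The indecomposable objects of $\mathcal C_\XX$ are the indecomposable sheaves. For sheaves $F,G$, we have
\begin{align*}
\Hom_{\mathcal C_\XX}(F,G)&=\Hom_\XX(F,G)\oplus\Ext^1_\XX(F,\tau^{-1}G),\\
\Ext^1_{\mathcal C_\XX}(F,G)&=\Ext^1_\XX(F,G)\oplus\Ext^1_\XX(G,F)^*.
\end{align*}
The first decomposition is a grading, in degrees $0$ and $1$.
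\item[b.] The cluster-tilting objects are the tilting sheaves, and any two of them are related by mutations.
\item[c.] The indecomposable sheaves of a given slope in $\mathbb Q\cup\{\infty\}$ form a family of pairwise orthogonal standard tubes, all but three of which have rank one. An autoequivalence of $D^b(\coh\XX)$ takes this family to the family of sheaves of finite length.
\item[d.] There is a tilting sheaf $\cO\oplus\cO(\vec c)\oplus T'$, the \emph{squid}, where $T'$ has finite length and is supported at the three weighted points. The space $\Hom_\XX(\cO,\cO(\vec c))$ has dimension $2$.
\end{enumerate}

\begin{lemma}\label{lem:imaginary}
Let $Z$ be an indecomposable component without a dense orbit. Then $\rho_Z$ has the form \eqref{eq:z} in the cluster of some reachable $T$. Moreover, there are $X,X'\in Z$ such that $\Ext^1_\Lambda(X,X')=0$ and $\Ext^1_\Lambda(T_k,X)=0$ for all $k\neq1,2$.
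\end{lemma}

\begin{proof}
Choose a dense open subset $Z^\circ\subset Z$ consisting of indecomposable modules $X$ with $\varphi_X=\rho_Z$ and with orbits of maximal dimension. As $\Lambda$ is tame, these modules lie in finitely many one-parameter families. Their orbits thus have codimension one, and $\dim\Ext^1_\Lambda(X,X)=2$ by \eqref{eq:CB}.

The set $Z^\circ$ meets uncountably many orbits, whereas the tubes of rank greater than one contain only countably many objects. An object of quasi-length $l$ in a tube of rank one has a space of self-extensions of dimension $2l$ in $\mathcal C_\XX$. So $Z^\circ$ contains uncountably many non-isomorphic quasi-simple objects of tubes of rank one. Two of them, $X$ and $X'$, have the same slope. They lie in different tubes, so that $\Ext^1_\Lambda(X,X')=0$.

By (c), we may change the identification with $\mathcal C_\XX$ so that $X$ is a simple sheaf at an ordinary point. Let $T$ correspond to the squid. It is reachable by (b). The two independent maps $\cO\to\cO(\vec c)$ do not factor through torsion sheaves, so they give two arrows of $Q_T$. There is no further arrow in this direction, since $\Ext^1_\XX(\cO,\tau^{-1}\cO(\vec c))=0$ by Serre duality and comparison of slopes. There is none in the opposite direction, since $Q_T$ has no $2$-cycles. We label these two vertices so that the arrows go from $1$ to $2$.

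The module $U=\Ext^1_\Lambda(T,X)$ is indecomposable \cite{KR}. By (a) and Serre duality, its dimension at a summand $T_k$ of the squid is $\dim\Hom_\XX(T_k,X)$. This is $1$ for the two line bundles and $0$ for the other summands. So $U$ is an indecomposable representation of $K_2$ of dimension vector $(1,1)$. Theorem \ref{thm:GLS}(1) gives
$$\varphi_X=\bx^{\mathbf g}(1+\hat y_2+\hat y_1\hat y_2),\qquad g_1=1,\quad g_2=-1,$$
which has the form \eqref{eq:z}.
\end{proof}

\begin{theorem}\label{thm:tame}
Let $\Gamma$ be tame. Then $\rho_Z\in\cB^*$ for every indecomposable component $Z$. Hence every element of $\cS^*$ is a product of elements of $\cB^*$, and is a non-negative linear combination of elements of $\cB^*$.
\end{theorem}

\begin{proof}
If $Z$ has a dense orbit, its general module is rigid by \eqref{eq:CB}. It is then a summand of a cluster-tilting module \cite{GLS06}, which is reachable by (b). So $\rho_Z$ is a cluster variable, possibly frozen, and Theorem \ref{thm:KK} applies. If $Z$ has no dense orbit, we apply Lemmas \ref{lem:imaginary} and \ref{lem:double}. The last assertion follows from Proposition \ref{prop:mult} and the non-negativity of the structure constants of $\cB^*$.
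\end{proof}

Each $e_{\bi,\ba}$ is a non-negative combination of elements of $\cB$. This gives the following.

\begin{corol}\label{cor:tame}
If $\Gamma$ is tame, then $\rho_Z(e_{\bi,\ba})\geq0$ for all $Z$, $\bi$ and $\ba$.
\end{corol}

\subsection{The action of the Chevalley generators}

We return to the notation of Subsection \ref{ss:star}, with $m=b=2$. The centre $0$ is the branch vertex of $\D_4$, or the second vertex of $\A_5$.

\begin{prop}\label{prop:chevalley}
If $\Gamma$ is tame, the expansion of $e_0\rho_{Z_{3,2}}$ in $\cS^*$ has a negative coefficient.
\end{prop}

\begin{proof}
The tensors of rank one form a smooth quadric $\mathcal Q$ in $\PP(R\otimes B)=\PP^3$. Put $u=u^{2,2}_{1,1}$. For any $A$ of dimension $2$, Lemma \ref{lem:flags} identifies the variety of flags of type $u$ in $X_A$ with $\PP(A)\cap\mathcal Q$. A general line meets $\mathcal Q$ in two points, so that
$$\rho_{Z_{2,2}}(u)=2 .$$

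Now let $A$ be general of dimension $3$. The submodules of $X_A$ with quotient $S_0$ are the $X_{A''}$, where $A''\subset A$ has dimension $2$. A flag of type $ue_0$ in $X_A$ thus consists of a point of the smooth conic $\PP(A)\cap\mathcal Q$ and a line of $\PP(A)$ through this point. These flags form a $\PP^1$-bundle over $\PP^1$, so that
$$(e_0\rho_{Z_{3,2}})(u)=4 .$$

By Lemma \ref{lem:leading}, we can write $e_0\rho_{Z_{3,2}}=3\rho_{Z_{2,2}}+\sum_{Z\neq Z_{2,2}}c_Z\rho_Z$. Evaluating at $u$ gives
\begin{equation}\label{eq:minustwo}
\sum_{Z\neq Z_{2,2}}c_Z\,\rho_Z(u)=-2 .
\end{equation}
By Corollary \ref{cor:tame}, some $c_Z$ is negative.
\end{proof}

\begin{remark}\label{rem:elementary}
The socle of $X_A$ has dimension $2$ at each even vertex and vanishes at the odd ones. So $\rho_{Z_{3,2}}$ lies in $V(2\varpi_0)$ for $\mathfrak{so}_8$, and in $V(2\varpi_2+2\varpi_4)$ for $\mathfrak{sl}_6$ with its usual numbering. Corollary \ref{cor:tame} serves only to locate the negative coefficient. Indeed, suppose that all the $e_i$ acted non-negatively on this module. Then the $c_Z$ and the numbers $\rho_Z(u)=(u\rho_Z)(1)$ which contribute to \eqref{eq:minustwo} would all be non-negative, which is impossible.
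\end{remark}

\subsection{Products}

The powers of the generic variable $X_{(1,1)}$ of $K_2$ differ from the Chebyshev polynomials which occur in products of cluster variables (see \cite{SZ} and \cite[Section 6]{Du}). We transport this known source of signs to $\C[N]$.

\begin{prop}\label{prop:products}
If $\Gamma$ is tame, then $\cS^*$ has a negative structure constant.
\end{prop}

\begin{proof}
Since $\cS^*\neq\cB^*$ \cite[Theorem 1.2]{GLS05}, some element of $\cS^*$ is not a cluster monomial. Hence there is an indecomposable component $Z$ without a dense orbit. Put $z=\rho_Z$ and take the cluster of Lemma \ref{lem:imaginary}. By that lemma and Proposition \ref{prop:mult}, we have $Mz^k\in\cS^*$ for every $k\geq0$ and every monomial $M$ in the other variables.

Mutations at $1$ and $2$ produce cluster variables $\xi_k$, $k\in\Z$, with $\xi_1=x_1$, $\xi_2=x_2$ and $\xi_{k-1}\xi_{k+1}=\alpha_k\xi_k^2+\gamma_k$. Here $\alpha_k,\gamma_k$ are monomials in the other variables. As in \cite{SZ}, we remove the coefficients by setting $\eta_k=(\alpha_k/\gamma_k)^{1/2}\xi_k$. Then \eqref{eq:coeff} gives $\eta_{k-1}\eta_{k+1}=\eta_k^2+1$. The element $\zeta=(1+\eta_1^2+\eta_2^2)/(\eta_1\eta_2)$ is a monomial multiple of $z$, and it satisfies $\zeta\eta_k=\eta_{k-1}+\eta_{k+1}$. These relations give $\eta_0\eta_5=\eta_2\eta_3+\zeta^3-\zeta$. Therefore
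$$\xi_0\xi_5=M_1\xi_2\xi_3+M_2z^3-M_3z,$$
where the $M_j$ are Laurent monomials in the square roots of the other variables. Their exponents are integers, because $\xi_2\xi_3$, $z^3$ and $z$ are linearly independent over the field generated by the other variables.

Multiply by a monomial $M$ in the other variables which clears the denominators of the $M_j$. The result is the expansion in $\cS^*$ of the product of $M\xi_0$ and $\xi_5$, and one of its coefficients is $-1$.
\end{proof}

\section{Positivity properties}

We can now treat an arbitrary connected graph $\Gamma$ without loops.

\begin{theorem}\label{thm:weak}
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has type $\A_n$ with $n\leq5$, or type $\D_4$;
\item every element of $\cB$ is a non-negative linear combination of elements of $\cS$;
\item $\chi(\Fl_{\bi,\ba}(X))\geq0$ for all $\bi,\ba$ and for a general module $X$ of any component;
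\item every element of $\cS^*$ is non-negative at every totally non-negative element.
\end{enumerate}
\end{theorem}

\begin{proof}
By duality, (2) says that every element of $\cS^*$ is a non-negative combination of elements of $\cB^*$. So (1) implies (2), by \cite[Theorem 1.2]{GLS05} if $\Gamma$ is small and by Theorem \ref{thm:tame} if $\Gamma$ is tame. Since $e_{\bi,\ba}$ is a non-negative combination of elements of $\cB$, (2) implies (3). Formula \eqref{eq:eval} shows that (3) implies (4). Theorem \ref{thm:wild} shows that (4) implies (1).
\end{proof}

\begin{theorem}\label{thm:strong}
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has type $\A_n$ with $n\leq4$;
\item the $e_i$ and the $f_i$ act with non-negative coefficients on the dual semicanonical basis of every $V(\lambda)$;
\item the $e_i$ act with non-negative coefficients on $\cS^*$;
\item the structure constants of $U(\mathfrak n)$ in the basis $\cS$ are non-negative;
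\item the structure constants of $\C[N]$ in the basis $\cS^*$ are non-negative.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $\cS=\cB$ by \cite[Theorem 1.2]{GLS05}. The other four statements then follow from \cite[14.4.13 and 22.1.7]{Lu93}.

Every $\rho_Z$ lies in some $V(\lambda)$, so (2) implies (3). The coefficient of $\rho_{Z'}$ in $e_i\rho_Z$ is the coefficient of $f_Z$ in $f_{Z'}e_i$, and $e_i\in\cS$. So (4) also implies (3).

Assume (3). Then $\rho_Z(e_{\bi,\ba})=(e_{\bi,\ba}\rho_Z)(1)\geq0$ for all $Z,\bi,\ba$. By Theorem \ref{thm:weak}, the graph $\Gamma$ is not wild. By Proposition \ref{prop:chevalley}, it is not tame. This proves (1).

Finally assume (5). By Proposition \ref{prop:products}, the graph $\Gamma$ is not tame. Suppose that it is wild, and take $Z$ and $\bx$ from Lemma \ref{lem:unbounded} and Proposition \ref{prop:transfer}. For a suitable monomial $M$ in $\bx$, the product $M\rho_Z$ is a polynomial in $\bx$. The monomials in $\bx$ belong to $\cS^*$, so its coefficients are non-negative by (5). But $\rho_Z$ is negative at a point where $\bx$ is positive. This contradiction proves (1).
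\end{proof}

\begin{remark}
Rescaling the basis does not restore (3). Every non-zero component has $\varepsilon_i>0$ for some $i$. So \eqref{eq:emax} and induction force all the scaling factors to be positive multiples of one scalar. In particular, unless $\Gamma$ is small, no rescaling of $\cS^*$ is the basis of simple objects in a length category on which the $e_i$ act by exact functors.
\end{remark}

\section{Conjecture: signs of generic variables}

Let $Q$ be a connected acyclic quiver. If $Q$ is Dynkin or affine, its generic variables are positive at every point with positive coordinates. Indeed, by \cite[Sections 4 and 5]{Du} they are products of cluster variables and of a variable $X_\delta$, and $X_\delta$ is a sum of two cluster monomials divided by a cluster variable.

If $Q$ is not Dynkin, it is the quiver $Q_{V_\bi}$ for the square of a Coxeter element. Its generic variables are then the specializations of the $\rho_Z$ with general module in $\mathcal C_w$ \cite{GLS12}. Suppose that $Q$ is neither Dynkin nor affine. By \cite{BR} and the proof of Proposition \ref{prop:transfer}, some generic variable is negative at a point with positive coordinates, unless perhaps $Q=K_m$ with $3\leq m\leq12$. We have not settled all of these remaining quivers, and none of the results above depends on them.

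\begin{conj}
For every $m\geq3$, some generic variable of $K_m$ is negative at a point with positive coordinates.
\end{conj}

\end{document}
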